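# Improved Bounds for Non-adaptive Channel Access without a Global Clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to $k$ out of $n$ stations become active at arbitrary times on a shared channel, and a round is successful if exactly one of them transmits. The stations are deterministic and have no common clock. For the *wake-up problem*, which asks for one successful round, we show that $O(k\log n)$ rounds suffice when $k$ is known. This is optimal for $k\le n^{1-\epsilon}$ and improves the previous bound $O(k\log n\log k/\log\log k)$. When $k$ is unknown, we show that the extra logarithm is necessary: every algorithm needs $\Omega(k\log n\log k/(\log\log n)^3)$ rounds for some $k=n^{\Theta(1)}$. For *contention resolution*, where every station must succeed, we reduce the latency for known $k$ from $O(k\log n\log k)$ to $2^{O(\log^*k)}k\log n$. The upper bounds use schedules that resemble the regular matrices of threshold group testing, with columns that an adversary may shift.

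## 1 Introduction

Access to a shared channel is a basic problem of distributed computing. There are $n$ stations with distinct labels, of which at most $k$ become active. Time is divided into rounds. A round is *successful* if exactly one station transmits in it, and a collision cannot be told apart from silence. The *wake-up problem* asks for one successful round soon after the first activation. *Contention resolution* asks that every active station succeed soon after its own activation, and a station leaves once it has succeeded.

If all stations start together, these are pooling problems: stations are the columns of a Boolean matrix and rounds are its rows. Komlós and Greenberg [10] solved both with $O(k+k\log(n/k))$ rounds, which is optimal [5].

Gąsieniec, Pelc and Peleg [9] studied wake-up when an adversary chooses the activation times and each station counts rounds only from its own activation. The adversary can then shift every column separately. They obtained $O(n\log^2n)$ rounds for $k=n$. Matrices that tolerate such shifts were named *radio synchronizers* by Chrobak, Gąsieniec and Kowalski [4], who used them to wake up multi-hop networks. Their length was reduced from $O(k^2\log n)$ to $O(k\log^2n)$ [3], then to $O(k\log n\log k)$ [2], and finally to $O(k\log n\log k/\log\log k)$ by Czumaj and Davies [6]. The last two results hold even when $k$ is unknown.

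The lower bound has remained $\Omega(k\log(n/k))$, which makes no use of shifts. With a global clock and unknown $k$, De Marco and Kowalski [7] achieved $O(k\log n\log\log n)$, leaving open whether the clock is needed. For contention resolution with known $k$ and no global clock, De Marco, Kowalski and Stachowiak [8] achieved $O(k\log n\log k)$. All these problems thus had a gap of nearly a logarithmic factor.

In this work we determine on which side of each gap the truth lies. For known $k$, shifts cost only a constant factor in wake-up when $k\le n^{1-\epsilon}$, and at most $2^{O(\log^*k)}$ in contention resolution. For unknown $k$ they cost nearly a logarithmic factor, so a global clock provably helps. Table 1 summarizes the bounds.

**Table 1.** Deterministic bounds without a global clock. The earlier bounds are the best we know of, and no proof below depends on them.

| Problem | Earlier upper bound | Earlier lower bound | This work |
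|---|---|---|---|
| Wake-up, $k$ known | $O\big(\frac{k\log n\log k}{\log\log k}\big)$ | $\Omega(k\log\frac nk)$ | $O(k\log n)$, Theorem 8 |
| Wake-up, $k$ unknown | $O\big(\frac{k\log n\log k}{\log\log k}\big)$ | $\Omega(k\log\frac nk)$ | $\Omega\big(\frac{k\log n\log k}{(\log\log n)^3}\big)$ for some $k$, Theorem 5 |
| Oblivious multi-hop wake-up | $O\big(\frac{n\log^2n}{\log\log n}\big)$ | $\Omega(n\log n)$ | $\Omega\big(\frac{n\log^2n}{(\log\log n)^3}\big)$, Corollary 6 |
| Contention resolution, $k$ known | $O(k\log n\log k)$ | $\Omega(k\log\frac nk)$ | $2^{O(\log^*k)}k\log n$, Theorem 10 |

A related structure appears in Cheraghchi's work on threshold group testing [1]. Its key object is a *regular* matrix, which has many rows containing a prescribed number of ones on a *critical set* and none on a *zero set* of no larger size. Regular matrices are assembled from layers, one for each scale of the critical set. They are combined with other designs by bitwise disjunction, and their surplus of good rows absorbs adversarial errors.

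Our schedules have a similar structure, with shifted columns. For wake-up, we superpose layers that serve doubly exponential ranges of sizes, so that their costs form a convergent series. For contention resolution, we treat younger stations as adversarial errors and absorb them with the surplus. The lower bound shows that for unknown $k$ every range of scales must be paid for. The adversary then superposes shifted copies of the dense columns this forces.

Several ingredients are borrowed. Examining a prefix of the activation sequence follows [2, 6], and raising a station's transmission rate with its age follows [8, 10]. The lower bound uses the parity argument behind the Hamming bound and greedy covering by translates in the manner of Lorentz [11].

Section 2 defines regular schedules, gives the main probabilistic lemma and proves the lower bounds. Section 3 constructs wake-up schedules, and Section 4 treats contention resolution. Section 5 lists what remains open.

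### 1.1 Preliminaries

Logarithms are to base 2, intervals consist of integers, and $2\le k\le n$.

A *schedule* assigns a set $A_v\subseteq\{0,1,2,\dots\}$ to each station $v\in[n]$. A *pattern* is a nonempty set $X\subseteq[n]$ with activation times $\sigma\colon X\to\mathbb Z$. In round $t$, station $v\in X$ has *age* $t-\sigma(v)$, and it transmits if its age lies in $A_v$.

The *delay* $g(k)$ is the least $T$ such that every pattern with $|X|\le k$ has a successful round in $[\min\sigma,\min\sigma+T)$. It is $\infty$ if there is no such $T$. Stations receive no information before the first success, so every deterministic wake-up algorithm is described by a schedule. If $k$ is unknown, one schedule must serve all $k$.

## 2 Regular schedules

The following is a version, for shifted columns, of the case $u=1$ of the regular matrices in [1].

**Definition 1.** A schedule is *$(d,\tau)$-regular on $[0,T)$* if the following holds for every nonempty *critical set* $G$, every disjoint *zero set* $Z$ with $|Z|\le|G|$ and $|G|+|Z|\le d$, and all activation times in $[0,T)$. There is a round in which exactly one station of $G\cup Z$ transmits, and that station belongs to $G$ and has age less than $\tau$.

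Regularity at all scales suffices for wake-up.

**Lemma 2.** Let $i_0=\lfloor\log k\rfloor+1$ and $T=1+\sum_{i=1}^{i_0}\tau(i)$. If a schedule is $(2^{1-i}k,\tau(i))$-regular on $[0,T)$ for every $1\le i\le i_0$, then $g(k)\le T$.

*Proof.* Take a pattern of at most $k$ stations with $\min\sigma=0$. Let $J(t)$ count the stations activated in rounds up to $t$. Put $t_{i_0}=0$ and $t_{i-1}=t_i+\tau(i)$, so that $t_0=T-1$.

We have $J(t_{i_0})\ge1>2^{-i_0}k$ and $J(t_0)\le k$. Hence some $i\ge1$ satisfies
$$J(t_i)>2^{-i}k\qquad\text{and}\qquad J(t_{i-1})\le2^{1-i}k.$$
Let $G$ be the stations activated by round $t_i$, and let $Z$ be those activated in $(t_i,t_{i-1}]$. Regularity gives a round before $t_i+\tau(i)=t_{i-1}$ in which exactly one station of $G\cup Z$ transmits. No other station is active at that time. ∎

### 2.1 Superposition of random blocks

Our schedules are unions of random points, one from each of a list of intervals called *blocks*. Let $\mathcal B$ be a finite indexed family of blocks, with points $x_B\in B$ chosen uniformly and independently. The *load* of round $t$ is
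$$\ell(t)=\sum_{B\ni t}\frac1{|B|}.$$
A block is *isolated* if no other block has the same point.

The next lemma says that each forced collision costs the adversary about $\log(1/\rho)$ bits, up to a constant factor, when the load is $\rho$. This is what allows layers with small load to use few transmissions.

**Lemma 3.** Let $\rho>0$, and call a round *heavy* if its load exceeds $\rho$. Let $\mathcal G\subseteq\mathcal B$ consist of $M\ge1$ blocks, each containing at most a $\rho$ fraction of heavy rounds. The probability that at least $M/2$ blocks of $\mathcal G$ are not isolated is at most $(64\rho)^{M/4}$.

*Proof.* We may assume $\rho\le1/64$. Put $z=1/(2\sqrt\rho)\ge4$.

A *witness* with *head* $B\in\mathcal G$ is a triple $(B,t,U)$ with $t\in B$, of one of two kinds:

- $t$ is heavy and $U=\emptyset$;
- $t$ is not heavy and $U$ is a nonempty set of other blocks containing $t$.

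Its *size* is $1+|U|$. It *occurs* if all blocks in $\{B\}\cup U$ have point $t$.

For a round $t$ that is not heavy, the sum of $\prod_{B'\in U}|B'|^{-1}$ over such sets $U$ of size $r$ is at most $\ell(t)^r\le\rho^r$. Summing over the witnesses with a fixed head therefore gives
$$\sum z^{\text{size}}\Pr[\text{occurs}]\le z\rho+\sum_{r\ge1}z^{r+1}\rho^r\le\frac1{16}+\frac{1/4}{1-1/16}<1.$$

Suppose at least $M/2$ blocks of $\mathcal G$ are not isolated. Take the witness $(B,x_B,\emptyset)$ for each $B\in\mathcal G$ whose point is heavy. For each other round that is the point of a non-isolated block of $\mathcal G$, take one witness consisting of all blocks with that point. These witnesses occur, use disjoint sets of blocks, and have total size at least $M/2$.

Witnesses on disjoint sets of blocks occur independently, and each block heads at most one of them. A union bound over all such collections gives probability at most
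$$z^{-M/2}\prod_{B\in\mathcal G}(1+1)=(8\sqrt\rho)^{M/2}=(64\rho)^{M/4}.\qquad∎$$

### 2.2 Lower bounds

The *parity vector* of a set of stations activated in round 0 records the parity of the number of transmitters in each round. If two distinct sets have the same parity vector on $[0,T)$, their symmetric difference has no successful round in $[0,T)$. This gives the known bound at once.

**Proposition 4** (cf. [5])**.** Every schedule has $g(k)\ge\log\binom n{\lfloor k/2\rfloor}$. ∎

Shifts give more.

**Theorem 5.** There is a constant $c>0$ such that the following holds for all large $n$ and every integer $K$ with $2^{(\log\log n)^2}\le K\le\sqrt n$. For every schedule there is a $k\in[\sqrt K,6K]$ with
$$g(k)>c\,\frac{k\log n\log k}{(\log\log n)^3}.$$

*Proof.* Put
$$L=\log n,\qquad m=\lceil\log L\rceil,\qquad Q=4^m\ge L^2,\qquad u=\lfloor L/(10m)\rfloor .$$
Let $j_h=\lceil\sqrt K\rceil Q^h$, and let $H$ be the largest integer with $j_H\le K$. For large $n$ we have $\log K/(5m)\le H\le L$.

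For $0\le h<H$, call a station *$h$-sparse* if it transmits at most $u$ times at ages in $[j_h,j_{h+1})$.

*Case 1: for some $h$, at least $n/(2H)$ stations are $h$-sparse.* Put $j=j_h\le\sqrt n/Q$. The number of $j$-sets of $h$-sparse stations is at least
$$\Big(\frac n{2Hj}\Big)^j\ge n^{j/2}.$$
Consider their parity vectors on $[0,jQ)$. Each has at most $ju$ ones outside its first $j$ coordinates. The number of such vectors is at most
$$2^j(eQ/u)^{ju}\le2^{j+ju(2m+2)}\le2^{j+0.4jL}<n^{j/2}.$$
Two of the sets therefore have the same parity vector, and $g(2j)>jQ\ge jL^2$. The theorem holds with $k=2j$.

*Case 2: there is no such $h$.* Then at least $n/2$ stations are $h$-sparse for no $h$. Each of them transmits at least
$$s:=(u+1)H\ge\frac{L\log K}{50m^2}$$
times at ages below $K$. Note that $3\le s\le L^2$.

To *start* such a station at $\theta$ means to activate it so that its first transmission falls in round $\theta$. Its first $s$ transmissions then fall in $\theta+D_v$, where $0\in D_v\subseteq[0,K)$ and $|D_v|=s$.

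Let $T=\lfloor Ks/\ln s\rfloor$. We cover $[0,T)$ with the transmissions of at most $3K$ of these stations, all started at nonnegative times.

1. Start one station at each of $0,\dots,K-1$.
2. Repeat the following $K$ times. Let $U\subseteq[K,T)$ be the set of uncovered rounds, and take an unused station $v$. Each $t\in U$ lies in $\theta+D_v$ for exactly $s$ values $\theta\in[0,T)$. So some $\theta$ covers at least an $s/T$ fraction of $U$. Start $v$ there.
3. At most $Te^{-sK/T}\le T/s\le K$ rounds remain uncovered. Start one new station at each of them.

Build a second such cover from unused stations, which is possible because $6K\le n/2$, and superpose the two. Nobody transmits before round 0, and every round of $[0,T)$ has at least two transmitters. The first activation is no later than round 0. Since $\ln s\le2m$,
$$g(6K)>T=\Omega\big(KL\log K/m^3\big).$$
The theorem holds with $k=6K$. ∎

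In a *multi-hop* network, stations are the nodes of a directed graph. A sleeping node wakes when the adversary activates it or when exactly one of its in-neighbours transmits. An algorithm is *oblivious* if a node's transmissions depend only on its label and age, as in the synchronizer-based algorithms of [2, 3, 4, 6].

**Corollary 6.** For every oblivious algorithm there are a strongly connected network on $[n]$ and activation times for which some node is still asleep $\Omega(n\log^2n/(\log\log n)^3)$ rounds after the first activation.

*Proof.* Apply Theorem 5 with $K=\lfloor n^{1/3}\rfloor$ repeatedly to the labels not yet used. Step $i$ gives a pattern on a set $X_i$ of at most $k_i\le6K$ stations with no success during its first
$$d_i=\Omega\big(k_i\log^2n/(\log\log n)^3\big)$$
rounds. Let $z_i$ be an earliest station of $X_i$, and reserve one more label $w_i$. Stop after the first step $q$ at which $\sum_ik_i\ge n/8$. At least $n/2$ labels remain unused throughout.

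Join $w_i$ to every node of $X_i$ in both directions. Add the edges $w_i\to z_{i+1}$ for $i<q$ and the edge $w_q\to z_1$. Join $w_q$ to all unused nodes in both directions. This graph is strongly connected.

Run the pattern on $X_i$ from round $t_i=\sum_{j<i}d_j$. By induction on time, $w_i$ hears nothing before $t_{i+1}$, and until then no node of $X_i$ wakes earlier than its pattern prescribes. The unused nodes sleep as long as $w_q$ does. So $w_q$ sleeps for $\sum_id_i$ rounds. ∎

## 3 Construction for wake-up

Layer $r$ below serves sets of size between about $2^{-2^{r+1}}k$ and $2^{-2^r}k$. Their load is exponentially small in $2^r$, so by Lemma 3 the layer needs only $O(2^{-r}\log n)$ transmissions.

> **Construction 1: superposed layers.**
>
> - *Given:* $n$, $k$, the constant $\beta=2^{17}$, and a sufficiently large absolute constant $\alpha$.
> - *Output:* A schedule for $n$ stations.
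> - *Construction:* Let $L=\lceil\log n\rceil$ and $i_0=\lfloor\log k\rfloor+1$. For $0\le r\le\lfloor\log i_0\rfloor$ put
> $$s_r=\lceil\alpha L2^{-r}\rceil,\qquad b_r=\lceil\beta k2^{-2^r/2}\rceil,\qquad\tau_r=s_rb_r.$$
> Layer $r$ divides the ages $[0,\tau_r)$ into $s_r$ blocks of length $b_r$. Each station independently picks one uniform point in every block of every layer, and transmits at all the chosen ages.

Since $2^r\le\log k+1\le2L$, the quantities being rounded are at least 1. Rounding therefore loses at most a factor of 2. Each station has $s:=\sum_rs_r\le4\alpha L$ blocks, and
$$T:=1+\sum_{i=1}^{i_0}\tau_{\lfloor\log i\rfloor}\le1+\sum_r2^r\tau_r\le1+4\alpha\beta kL\sum_{r\ge0}2^{-2^r/2}\le8\alpha\beta kL.\tag{1}$$

**Lemma 7.** With probability at least $2/3$, the schedule is $(2k\cdot2^{-2^r},\tau_r)$-regular on $[0,T)$ for every layer $r$.

*Proof.* Fix $r$ and put $y=2^r$. Fix sets $G,Z$ as in Definition 1 and their activation times, and let $x=|G|+|Z|\le2k2^{-y}$. Let $\mathcal B$ contain all blocks of these stations, shifted by the activation times. The loads of all rounds sum to $xs$.

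Define $\rho$ by $\rho^2=2xs/\tau_r$. Since $y2^{-y/4}\le2$ for every power of two $y$,
$$\rho^2\le\frac{2\cdot2k2^{-y}\cdot4\alpha L}{(\alpha L/y)\,\beta k2^{-y/2}}=\frac{16y2^{-y/2}}\beta\le2^{-12-y/4}.$$
Thus $64\rho\le2^{-y/8}$.

There are at most $xs/\rho=\rho b_rs_r/2$ heavy rounds. The layer-$r$ blocks of a single station are disjoint, so at least half of them contain at most $\rho b_r$ heavy rounds. Let $\mathcal G$ consist of these blocks for the stations in $G$. Then
$$M=|\mathcal G|\ge|G|s_r/2\ge\alpha xL/(4y).$$

An isolated block of $\mathcal G$ supplies the round required by Definition 1. By Lemma 3, the probability that there is none is at most
$$2^{-yM/32}\le n^{-\alpha x/128}.$$

There are at most $2n$ layers. For a given $x$, there are at most $(2nT)^x$ choices of the sets and activation times. By (1), this makes at most $(32\alpha\beta n^4)^x$ choices in all. For large enough $\alpha$, the total failure probability is at most $\sum_{x\ge1}4^{-x}=1/3$. ∎

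**Theorem 8.** For all $2\le k\le n$ there is a schedule with $g(k)=O(k\log n)$. For fixed $\epsilon>0$ and $k\le n^{1-\epsilon}$, the optimal delay is $\Theta(k\log n)$.

*Proof.* For $r=\lfloor\log i\rfloor$ we have $2^{1-i}k\le2k\cdot2^{-2^r}$. Apply Lemmas 7 and 2 with $\tau(i)=\tau_r$, and use (1). The lower bound is Proposition 4. ∎

Taking $k=n$ gives $O(n\log n)$ rounds for the original problem of [9].

## 4 The case where every station must succeed

Now a station is *active* from its activation through its first successful transmission, and is silent afterwards. A schedule has *latency* at most $T$ if, in every pattern of at most $k$ stations, each station succeeds at an age below $T$. Nobody leaves before the first success, so Proposition 4 also bounds the latency from below.

A station will double its transmission rate about $\log k$ times. Spending $k\log n$ rounds on each doubling, as in [8], lets a union bound range over all $k$ stations. We use much shorter phases. Our union bound ranges only over the few stations that already transmit at a high rate, and all the others are treated as adversarial errors.

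### 4.1 The schedule

> **Construction 2: accelerating phases.**
>
> - *Given:* $n$, a value of $k$ rounded up to a power of two, and a sufficiently large absolute constant $\alpha\ge32$ that is a power of two.
> - *Output:* A schedule for $n$ stations.
> - *Construction:* Let $L$ be the power of two in $[\log n,2\log n)$. Put $i_1=1$ and $i_{c+1}=i_c+2^{i_c}$. Let $h\ge1$ be least such that $i_{h+1}>\log k+11+5h$, and put
> $$I=\log k+11+5h,\qquad\Lambda_c=2^{-11-5(h-c)}\quad(0\le c\le h).$$
> The ages are divided into consecutive *phases* $0,\dots,I$. Phase 0 forms *class* 0. For $c\ge1$, class $c$ consists of the phases $i\le I$ with $i_c\le i<i_{c+1}$, and empty classes are ignored. Phase $i$ is divided into blocks of length $b_i=2^{I-i}$. Each phase of class $c\ge1$ has length
> $$w_c=\alpha\max\{Lb_{i_c},k\}/\Lambda_c,$$
> and phase 0 has length $w_1$. Each station independently picks one uniform point in every block, and transmits at the chosen ages while it is active.

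All lengths are powers of two, so the blocks tile the phases. Phase lengths are nonincreasing. Since $i_{c+1}\ge2^{i_c}$, we have $h\le\log^*k+O(1)$.

Note that $b_0=k/\Lambda_0$. Class $c$ has at most $2^{i_c}$ phases, and $2^{i_c}b_{i_c}=b_0$. So the total length $T$ of the schedule satisfies
$$T\le\frac{(h+1)\alpha Lb_0}{\Lambda_0}+\frac{\alpha Ik}{\Lambda_0}=\alpha\,2^{O(\log^*k)}k\log n.\tag{2}$$

### 4.2 Regularity with a surplus

Put $\rho=2^{-10}$, so that $\sum_c\Lambda_c\le\rho$. For $c\ge1$, a *$c$-configuration* consists of:

- a set $R$ of at most $b_{i_c}$ stations, and a critical set $G\subseteq R$;
- for each $v\in R$, an age $a_v\in[0,T)$ in round 0 and a stopping time $e_v\in[1,w_c]$.

Let $\mathcal B$ consist of the shifted blocks of the stations $v\in R$ that lie entirely in $[0,e_v)$. Let $\mathcal G$ consist of those that belong to stations of $G$. The configuration is *admissible* if $\mathcal B$ has load at most $\rho$ in every round and $|\mathcal G|\ge\Lambda_cw_c/4$. Admissibility does not depend on the random points.

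**Lemma 9.** With probability at least $2/3$, for every $c\ge1$ and every admissible $c$-configuration, more than half of the blocks in $\mathcal G$ are isolated in $\mathcal B$.

*Proof.* Write $b=b_{i_c}$. An admissible configuration has no heavy rounds and has $M=|\mathcal G|\ge\alpha Lb/4$. By Lemma 3, it fails with probability at most $2^{-M}\le n^{-\alpha b/4}$.

There are at most $(2nT^2+1)^b$ configurations for each $c$. We have $h\le n^{O(1)}$, and $T\le\alpha n^{O(1)}$ by (2), with absolute constants in the exponents. A union bound proves the lemma for large enough $\alpha$. ∎

### 4.3 Bounding the latency

**Theorem 10.** For all $2\le k\le n$ there is a schedule with latency $2^{O(\log^*k)}k\log n$.

*Proof.* Fix a schedule satisfying Lemma 9 and a pattern of at most $k$ stations. The *rate* of a station in phase $i$ is $1/b_i$. Let $\lambda_c(t)$ be the total rate of the stations that are active and in class $c$ in round $t$. We claim that
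$$\lambda_c(t)\le\Lambda_c\qquad\text{for all }c\text{ and }t.\tag{3}$$
A station in phase $I$ has rate 1. So (3) implies that every station succeeds before reaching that phase, and the theorem follows from (2).

For $c=0$, (3) holds because $k/b_0=\Lambda_0$. Suppose it first fails in round $t$, for a class $c\ge1$. Put $w=w_c$ and $W=[t-w,t)$, and define:

- $G$ as the set of stations active and in class $c$ in round $t$;
- $R$ as the set of stations active in round $t-w$ and in a phase $i\ge i_c-1$ at that time.

Every phase of a class at most $c$ lasts at least $w$ rounds. This has two consequences. First, each station of $G$ was active throughout $W$, in its phase at time $t$ or the preceding one. Hence $G\subseteq R$, and throughout $W$ each station of $G$ had at least half of its rate at time $t$. Second, stations outside $R$ stay in classes below $c$ whenever they are active in $W$.

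*The configuration.* By (3) in round $t-w$, we have $|R|\le\rho b_{i_c-1}\le b_{i_c}$. Move the origin of time to $t-w$, and let the stopping times mark the ends of the active periods within $W$. This defines a $c$-configuration. Its load is at most $\rho$, because (3) holds throughout $W$.

The rates of the stations in $G$, summed over $W$, exceed $\Lambda_cw/2$. A block contained in $W$ contributes exactly 1 to this sum. Each station has at most two other blocks meeting $W$, and each of those contributes less than 1. Since $\Lambda_cw\ge\alpha k\ge32k$,
$$|\mathcal G|\ge\Lambda_cw/2-2k\ge\Lambda_cw/4.$$
So the configuration is admissible. By Lemma 9, there are more than $\Lambda_cw/8$ rounds of $W$ in which a station of $G$ transmits and no other block of $\mathcal B$ has its point.

*The errors.* None of these rounds is successful, because all of $G$ is still active in round $t$. Each of them therefore contains a transmission from a block outside $\mathcal B$. Such blocks are of two kinds.

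1. The block is not contained in the intersection of $W$ with its station's active period. Each station has at most two such blocks meeting that intersection. This gives at most $2k\le\Lambda_cw/16$ transmissions.
2. The block is contained in that intersection and belongs to a station outside $R$. Each such block contributes 1 to $\sum_{t'\in W}\sum_{c'<c}\lambda_{c'}(t')$. This gives at most $w\sum_{c'<c}\Lambda_{c'}\le\Lambda_cw/31$ transmissions.

Since $1/16+1/31<1/8$, there are too few such transmissions. This contradiction proves (3). ∎

## 5 Concluding remarks

Theorem 8 settles wake-up with known $k\le n^{1-\epsilon}$ up to a constant factor. The other results leave small gaps. Theorem 5 for $K=n^{\Theta(1)}$, and Corollary 6, are within a factor $(\log\log n)^2$ of the upper bounds in [6]. For $k\le n^{1-\epsilon}$, Theorem 10 is within a factor $2^{O(\log^*k)}$ of Proposition 4. That factor arises because each class must outweigh all earlier classes together, and we do not know whether it can be removed.

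When $k=n^{1-o(1)}$, it remains open whether $\log n$ can be replaced by $\log(2n/k)$ in the upper bounds.

Theorem 5 covers every deterministic algorithm for a single channel, whereas Corollary 6 covers only oblivious algorithms. Multi-hop algorithms that pass clock values in their messages may be faster.

Finally, our schedules are obtained by the probabilistic method, as are the earlier ones in Table 1. The condenser-based construction of regular matrices in [1] suggests a possible route to explicit versions.
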